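\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ph}{\phi}\newcommand{\la}{\lambda}\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}\newcommand{\iy}{\infty}\newcommand{\pl}{\partial}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\it #1}}

\begin{document}
\begin{center}{\large\bf Positive Solutions of the mKdV/Sinh-Gordon Hierarchies\\[1ex]
and Fredholm Determinants}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tracy and Widom showed that $\log\det(I+K)-\log\det(I-K)$ solves the mKdV and sinh-Gordon hierarchies when $K$ has a weighted Cauchy kernel. We turn this into a characterization, for each equation separately. Every nonnegative solution in a quadrant of any one equation of the sinh-Gordon hierarchy has this form, the weight being a unique positive measure. For the sinh-Gordon equation itself nothing is assumed about growth or boundary values. The same conclusion holds for absolutely monotone solutions of any one equation of the mKdV hierarchy. We also characterize the sinh-Gordon solutions with complex weights and treat the sine-Gordon equation.
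\end{abstract}

\sect{I. Introduction}

Fredholm determinants of operators with kernel
\begin{equation}\frac{E(\la)\,E(\la')}{\la+\la'},\qquad \la,\la'>0,\label{ker}\end{equation}
have been linked with the sinh-Gordon equation since the work of McCoy, Tracy and Wu \cite{MTW}. Take $E(\la)=e(\la)\exp(\frac12\sum t_k\la^k)$, with $k$ odd. Tracy and Widom \cite{TW} proved that $\log\det(I+K)-\log\det(I-K)$ then solves the integrated mKdV hierarchy in $t_1,t_3,\dots$ and the sinh-Gordon hierarchy in $t_1,t_{-1},\dots$, whatever the weight $e$. This settled a conjecture of Zamolodchikov \cite{Z}; the sinh-Gordon equation had been obtained in \cite{BL}. Determinant solutions of the sine-Gordon equation are in \cite{P}. The construction has since been extended to the Toda lattice \cite{K,W}, to linear systems \cite{BD} and to the modified KP equations \cite{DS}. For KdV with a general positive measure as weight see \cite{R}.

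These results start from a determinant and arrive at an equation. Here we ask which solutions are so obtained. Related classes of KdV solutions have been described through the spectral theory of the Lax operator \cite{M,HMM}. We show that the solutions of \cite{TW} can be recognized from a sign condition alone. In the simplest case, {\it every nonnegative solution of $\ph_{xt}=\frac12\sinh2\ph$ in the quadrant $x<0$, $t<0$ is given by the determinant formula.} We know of no earlier converse of this kind.

To state the results, fix an odd integer $k\ne1$ and write $x=t_1$, $t=t_k$. Let $D=\pl/\pl x$ and let $D^{-1}$ be integration from $-\iy$. For $k=2n+1\ge3$ the $k$th equation is
\begin{equation}\ph_t=(D^2-4\ph_xD^{-1}\ph_xD)^n\ph_x=P_k(\ph_x,\dots,\pl_x^k\ph).\label{mkdv}\end{equation}
Here $P_k$ is the usual polynomial without constant term (for $k=3$ the right side is $\ph_{xxx}-2\ph_x^3$), and we use the equation in this local form. For $k=-m=1-2n<0$ the equation is $\ph_t=\Lambda^n\ph_x$, where
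\[\Lambda=\tfrac12\,(D^{-1}e^{2\ph}D^{-1}e^{-2\ph}+D^{-1}e^{-2\ph}D^{-1}e^{2\ph}).\]
When $\ph$ vanishes at $x=-\iy$ we have $\Lambda\ph_x=D^{-1}(\frac12\sinh2\ph)$, so the equation reads
\begin{equation}\ph_t=F(\ph):=\int_{x>y_1>\cdots>y_m}f\big(\ph(y_1,t),\dots,\ph(y_m,t)\big)\,dy_1\cdots dy_m,\label{sgh}\end{equation}
\[f(z_1,\dots,z_m)=\tfrac12\sinh2z_m\prod_{i=1}^{n-1}\cosh(2z_{2i-1}-2z_{2i}).\]
For $m\ge3$ a {\it solution} is a continuous function satisfying (\ref{sgh}) integrated over each compact $t$-interval, the integrals being absolutely convergent. For $m=1$ we ask only that $\ph$ be continuous and satisfy the local equation
\begin{equation}\ph_{xt}=\tfrac12\sinh2\ph\label{sg}\end{equation}
integrated over each rectangle with sides parallel to the axes.

Our weights are complex Radon measures $\si$ on $(0,\iy)$; the letter $\mu$ is reserved for nonnegative ones. Put
\[E(\la)=\la^{1/2}e^{(x\la+t\la^k)/2},\qquad h_\si(x,t)=\int e^{x\la+t\la^k}d\si(\la),\]
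and let $K_\si$ act on $L^2(|\si|)$ by integration of the kernel (\ref{ker}) against $\si$. The operators of \cite{TW} correspond to $d\si=e^2d\la/\la$. Let $\Om_\si$ be the interior of the set where $h_{|\si|}<\iy$ and $\|K_{|\si|}\|<1$, and define there
\[\ph_\si=\log\det(I+K_\si)-\log\det(I-K_\si).\]
A {\it quadrant} is a set $\{x<x_0,\ t<t_0\}$, and a {\it lower set} is a nonempty union of quadrants. We shall see that $\Om_\si$, if nonempty, is a convex lower set, and that $\ph_\si$ is a real analytic solution of the $k$th equation on it. Moreover $\ph_\mu$ and all its partial derivatives are nonnegative.

\st{Theorem 1.} Let $k\ge3$ and let $\ph$ be a smooth solution of (\ref{mkdv}) in an open set $\Om$. Assume one of the following.

(i) $\Om$ is a lower set and $\pl_x^i\pl_t^j\ph\ge0$ for all $i,j\ge0$.

(ii) $\Om$ contains the horizontal half-line to the left of each of its points, its projection on the $t$-axis is an interval unbounded above, and $\pl_x^i\ph\ge0$ for all $i\ge0$.

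\noindent Then there are a unique $c\ge0$ and a unique $\mu$ such that $\Om\subset\Om_\mu$ and $\ph=c+\ph_\mu$.
\medskip

An example in Section III shows that (ii) cannot be relaxed to finitely many derivatives, or to negative times only. For the other hierarchy a single inequality is enough.

\st{Theorem 2.} Let $k<0$ and let $\Om$ be a lower set. The nonnegative solutions of the $k$th equation in $\Om$ are exactly the functions $\ph_\mu$ with $\Om\subset\Om_\mu$. The solution determines $\mu$.
\medskip

So a nonnegative solution is analytic and continues to the convex hull of its domain. It also extends to a simultaneous solution of both hierarchies: multiply $\mu$ by $\exp\sum t_j\la^j$, where the new times $t_j$ are negative. To appreciate the role of the sign, put $X=x+t$, $T=x-t$ and $\theta=2\ph$. Then (\ref{sg}) in $x<0$, $t<0$ is the equation $\theta_{TT}-\theta_{XX}+\sinh\theta=0$ in the wedge $X<-|T|$, for which arbitrary smooth real Cauchy data may be prescribed on the half-line $X<0$, $T=0$.

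\st{Corollary.} A nonnegative solution of (\ref{sg}) in a lower set satisfies
\begin{equation}\ph_x\,\ph_t\ge\sinh^2\ph.\label{harn}\end{equation}
Equality at a point occurs only for the one-soliton solutions $2\artanh(c\,e^{\alpha x+t/\alpha})$, where $\alpha>0$ and $c\ge0$. In the quadrant $x<0$, $t<0$ every nonnegative solution obeys
\begin{equation}\ph(x,t)\le\log\coth\sqrt{xt},\label{bound}\end{equation}
which is sharp at every point. In the half-plane $\alpha x+t/\alpha<0$ the nonnegative solutions are the one-soliton solutions with this $\alpha$ and $c\le1$.
\medskip

Complex weights are characterized by the existence of a positive majorant.

\st{Theorem 3.} Let $k<0$ and let $\ph$ be a complex solution of the $k$th equation in a lower set. Then $\ph=\ph_\si$ in some quadrant, for some complex $\si$, if and only if $|\ph|$ is bounded in some quadrant by a nonnegative solution.

\st{Theorem 4.} Let $k=-1$. Let $\ph$ be a solution, in the same sense as for (\ref{sg}), of $\ph_{xt}=\frac12\sin2\ph$ in a lower set $\Om$. If $0\le\ph\le\pi/2$ and $\ph\not\equiv\pi/2$, then
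\[\ph=2\tr\arctan K_\mu\]
for a unique $\mu$ with $h_\mu<\iy$ in $\Om$. The upper bound $\pi/2$ cannot be increased.
\medskip

The linear models for these theorems are Bernstein's theorem, Widder's representation of positive temperatures for $t<0$ \cite{Wi}, and Deny's theorem on convolution equations \cite{De}, of which Lemma 5 is a variant. Eternal solutions of a nonlinear coagulation equation were parametrized by measures in \cite{Be}. A different rigidity property of the linear Klein--Gordon equation in a quadrant, under growth conditions, was found by Hedenmalm \cite{H}.

We use no scattering theory. For (\ref{mkdv}) we invert the determinant formula at one time, obtaining a signed measure, and separate this measure from the nonlinear terms by the inequality $(\sum\la_i)^k>\sum\la_i^k$. For (\ref{sgh}) we iterate the integral operator of the linearized equation. The iterates of $\ph$ converge to some $h_\mu$, because $\ph^3$ is a strict supersolution which absorbs the nonlinear terms. From \cite{TW} we need the equations for smooth weights and, for the Corollary, three identities.

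\sect{II. Expansion and Inversion Formulas}

Let $S:L^2(\mu)\to L^2((0,\iy),dr)$ have kernel $e^{-r\la}E(\la)$. Then $K_\mu=S^{\rm T}S$, and the squared Hilbert--Schmidt norm of $S$ is $h_\mu/2$. So where $h_\mu<\iy$ the operator $K_\mu$ is nonnegative with trace $h_\mu/2$. In the interior of this set $K_\mu$ is analytic in trace norm, since $S$ extends holomorphically to complex $(x,t)$. For complex $\si$, the operator $K_\si$ is $K_{|\si|}$ times a unitary multiplier.

Expanding the logarithms gives
\begin{equation}\ph_\si=\sum_{j\ {\rm odd}}\frac2j\tr K_\si^j
=\sum_{j\ {\rm odd}}\int c_j\,e^{xp+tq}\,d\si^{\otimes j},\label{ser}\end{equation}
where, with $\la_{j+1}=\la_1$,
\[p=\sum_{i=1}^j\la_i,\qquad q=\sum_{i=1}^j\la_i^k,\qquad
c_j=\frac2j\prod_{i=1}^j\frac{\la_i}{\la_i+\la_{i+1}}.\]
We have $c_1=1$ and, by the inequality of the means, $0<c_j\le2^{1-j}/j$. Hence
\begin{equation}|\ph_\si-h_\si|\le h_{|\si|}^3\qquad\mbox{where } h_{|\si|}\le1.\label{cubic}\end{equation}
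Let $N_\si$ be the sum of the images of the measures $c_j\si^{\otimes j}$ in the $(p,q)$-plane, so that $\ph_\si=\int e^{xp+tq}dN_\si$. For $\si=\mu$ the series (\ref{ser}) converges exactly when $h_\mu<\iy$ and $\|K_\mu\|<1$. Thus $\Om_\si$ is the interior of the set of convergence of the Laplace transform of the nonnegative measure $N_{|\si|}$. It follows that $\Om_\si$ is empty or a convex lower set, that $\ph_\si$ is analytic there, and that (\ref{ser}) may be differentiated termwise.

The theorem of \cite{TW} says that $\ph_\si$ satisfies (\ref{mkdv}) or (\ref{sgh}) in $\Om_\si$ when $d\si=e^2d\la/\la$. We use it for real $e\in C_c^\iy(0,\iy)$.

\st{Lemma 1.} For every $\si$ the function $\ph_\si$ is a solution of the $k$th equation in $\Om_\si$.

\st{Proof.} Substitute (\ref{ser}) in the equation. If $k<0$, expand $f$ in its Taylor series and integrate the exponentials; this is possible because every monomial contains $z_m$. The difference of the two sides becomes
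\[\sum_j\int R_j(\la_1,\dots,\la_j)\,e^{xp+tq}\,d\si^{\otimes j},\]
where the $R_j$ are continuous on $(0,\iy)^j$ and independent of $\si$.

Everything converges absolutely. For $k>0$ this is clear. For $k<0$, replacing $\si$ and the Taylor coefficients by their absolute values gives at most $CD^{-m}\ph_{|\si|}$, where $C$ depends only on a bound for $\ph_{|\si|}(x,t)$. Since $p^{-m}\le q$,
\begin{equation}D^{-m}\ph_{|\si|}\le\pl_t\ph_{|\si|}<\iy.\label{fin}\end{equation}

Apply the theorem of \cite{TW} at $(0,0)$ to small positive multiples of a smooth weight. We get $\int R_j\,d\si^{\otimes j}=0$ for each $j$ and each such weight. By weak approximation the same holds for $\si=\sum_{i\le j}a_i\delta_{\la_i}$ with $a_i>0$. The coefficient of $a_1\cdots a_j$ shows that the symmetrization of $R_j$ is zero. So every term vanishes for every $\si$. \hfill$\Box$
\medskip

Let $M_a$ be the Banach space of measures on $(0,\iy)$ with norm $\|\si\|_a=\int e^{a\la}d|\si|$. For $\si$ in its unit ball let $\Phi(\si)$ be the image of $N_\si$ under $(p,q)\mapsto p$. Then for $x$ near $-\iy$
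\[\ph_\si(x,t)=\int e^{xp}\,d\Phi(e^{t\la^k}\si)(p).\]
Notice that the restriction of $\Phi(\si)$ to $(0,L]$ depends only on the restriction $\si_L$ of $\si$ to $(0,L]$.

\st{Lemma 2.} The map $\Phi$ is one-to-one on the closed unit ball of $M_a$. Every real $\nu$ with $\|\nu\|_a\le2/3$ is the image of a real element of this ball.

\st{Proof.} On the ball, $\Phi(\si)-\si$ has Lipschitz constant at most $\sum_{j=3,5,\dots}2^{1-j}=1/3$. So $\Phi$ is one-to-one, and $\si\mapsto\nu+\si-\Phi(\si)$ is a contraction of the real ball into itself. \hfill$\Box$
\medskip

A norm $\|\si\|_a$ which is finite tends to $0$ as $a\to-\iy$. Hence the values of $\ph_\si$ on one horizontal half-line determine $\si$. This proves all the uniqueness assertions in the theorems.

We shall use Bernstein's theorem in one and two variables \cite[Ch.~4]{Bo}. It says that a smooth function on a left half-line or a quadrant, nonnegative together with all its partial derivatives, equals $\int e^{xp}d\nu$ or $\int e^{xp+tq}dN$ for a unique nonnegative measure on $[0,\iy)$ or $[0,\iy)^2$.

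\sect{III. The mKdV hierarchy}

Let $\ph$ be as in Theorem 1 and let $J$ be the projection of $\Om$ on the $t$-axis. After a translation we may suppose $0\in J$. Under either hypothesis there are nonnegative measures $\nu_t$ on $[0,\iy)$ with
\[\ph(x,t)=\int e^{xp}\,d\nu_t(p),\qquad(x,t)\in\Om.\]
Put $c=\nu_0(\{0\})$. By Lemma 2, for $a$ sufficiently negative, $\nu_0=c\delta_0+\Phi(\si)$ with $\si$ real and $\|\si\|_a\le1$. We do not yet know that $e^{t\la^k}\si$ belongs to any of the spaces $M_b$, so we truncate.

\st{Lemma 3.} For all $t\in J$ and $L>0$ we have $\nu_t=c\delta_0+\Phi(e^{t\la^k}\si_L)$ on $[0,L]$.

\st{Proof.} Call the right side $\tilde\nu_t$. Its Laplace transform is $c+\ph_{\si_L}$, which solves (\ref{mkdv}) by Lemma 1. Let $I\subset J$ be a compact interval containing $0$. Choose $b$ so that $(-\iy,b+1]\times I$ lies in $\Om\cap\Om_{\si_L}$.

Write $P[\nu]=P_k(p\nu,\dots,p^k\nu)$, products being read as convolutions. The measures $e^{bp}\nu_t$ and $e^{bp}P[\nu_t]$ have bounded total variation for $t\in I$. The equation says that
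\begin{equation}\int g\,d\nu_t-\int g\,d\nu_{t'}=\int_{t'}^t\Big(\int g\,dP[\nu_\tau]\Big)d\tau\label{ode}\end{equation}
for $g=e^{xp}$, $x\le b$. By the monotone class theorem (\ref{ode}) holds whenever $e^{-bp}g$ is a bounded Borel function. All of this is true of $\tilde\nu_t$ as well.

Let $d(t)$ be the total variation of $\nu_t-\tilde\nu_t$ on $[0,L]$; it is bounded on $I$. The restriction of a convolution to $[0,L]$ depends only on the restrictions of the factors, and multiplication by $p$ is bounded there. So the variation of $P[\nu_\tau]-P[\tilde\nu_\tau]$ on $[0,L]$ is at most $Cd(\tau)$. Taking $g$ supported in $[0,L]$ in (\ref{ode}) gives
\[d(t)\le d(t')+C\,|t-t'|\,\sup d(\tau),\]
the supremum being over $\tau$ between $t'$ and $t$. Since $d(0)=0$, steps of length $1/(2C)$ show that $d=0$ on $I$. \hfill$\Box$

\st{Proof of Theorem 1.} We first show $\si\ge0$. The point is that $q=p^k$ in the term $j=1$ of (\ref{ser}), while $q<p^k$ in all the others.

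Assume (ii). The measure $e^{-tp^k}\Phi(e^{t\la^k}\si_L)$ is the sum of the images on the $p$-axis of
\[c_j\,e^{-t(p^k-q)}\,\si_L^{\otimes j}.\]
By dominated convergence it tends to $\si_L$ in $M_a$ as $t\to+\iy$. By Lemma 3 it is nonnegative on $(0,L]$. So $\si_L\ge0$.

Assume (i). Then $\ph=\int e^{xp+tq}dN$, with $N\ge0$, in a quadrant which meets the line $t=0$. For $t\le0$ the measure $\nu_t$ is the image of $e^{tq}N$ on the $p$-axis. By Lemma 3 the restrictions of $N$ and $N_{\si_L}$ to the strip $0<p\le L$, which are finite measures, have the same Laplace transform for $x,t\le0$. So they are equal. Restricting them further to the curve $q=p^k$ gives $\si_L\ge0$.

In both cases $\mu=\si$ is nonnegative. Letting $L\to\iy$ in Lemma 3, we find by monotone convergence that the series (\ref{ser}) converges to $\ph-c$ throughout $\Om$. Since $\Om$ is open, it lies in $\Om_\mu$. \hfill$\Box$

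\st{Example.} Let $\si=\delta_1-\varepsilon\delta_3$ with $\varepsilon>0$ small. By Lemma 2, $\ph_\si$ is not of the form $c+\ph_\mu$. Each $x$-derivative of $\ph_\si$ is asymptotic to $e^{x+t}$ as $x\to-\iy$, locally uniformly in $t$. So any finite number of the inequalities in (ii) hold on a set of the kind allowed there.

Next put $z=e^{x+t}/2$ and $\eta=4\varepsilon e^{(3^k-3)t}$. Then
\[\det(I-K_\si)=1-z+\eta z^3-\tfrac14\eta z^4=\prod_{i=1}^4(1-w_iz),\]
and $\det(I+K_\si)$ is obtained by changing the sign of $z$. Therefore
\[\ph_\si=\sum_{j\ {\rm odd}}\frac2j\,(w_1^j+\cdots+w_4^j)\,z^j.\]
For $t\le0$ the number $\eta$ is small, so one $w_i$ is real and near $1$ and the other three have modulus at most $1/4$. All the coefficients are then positive. Thus every $x$-derivative of $\ph_\si$ is positive in the quadrant $x<0$, $t<0$.

\sect{IV. The sinh-Gordon hierarchy}

Now $k=-m$, and we introduce the operator
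\[(Gw)(x,t)=\int_{-\iy}^t(D^{-m}w)(x,\tau)\,d\tau.\]
Theorem 2 rests on three lemmas. The first says that positivity supplies the boundary conditions.

\st{Lemma 4.} A nonnegative solution in a lower set satisfies
\begin{equation}\ph(x,t)=\int_{-\iy}^tF(\ph)(x,\tau)\,d\tau.\label{int}\end{equation}
It is nondecreasing in each variable and tends to $0$ as either variable tends to $-\iy$.

\st{Proof.} The right side of (\ref{int}) is the integral of a nonnegative function over the quadrant with vertex $(x,t)$. So the second assertion follows from the first.

Let $m\ge3$. Since $F(\ph)\ge D^{-m}\ph\ge0$, the limit $\beta(x)=\ph(x,-\iy)\ge0$ exists, and (\ref{int}) holds with $\ph-\beta$ on the left. The right side is then finite, hence continuous in $x$, and so $\beta$ is continuous. The right side is also at least $\int_{-\iy}^tD^{-m}\beta\,d\tau$. This forces $\beta=0$.

Let $m=1$ and write $s(z)=\frac12\sinh2z$. We first prove monotonicity. Fix $(x_0,t_0)$ and put $v(y,\tau)=\ph(x_0-y,t_0-\tau)$ for $y,\tau\ge0$. Then
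\begin{equation}v(y,\tau)-v(0,\tau)=v(y,0)-v(0,0)+\int_0^y\!\!\int_0^\tau s(v).\label{rect}\end{equation}
Suppose $v(y,0)>v(0,0)$ for some $y$. Then the difference is at least some $\gamma>0$ on an interval $[y_0,y_1]$ with $y_0<y_1$. Since $v\ge0$ and $s(z)\ge\frac23z^3$,
\[v(y,\tau)\ge\gamma+\tfrac23\int_{y_0}^y\!\int_0^\tau v^3\qquad(y_0\le y\le y_1,\ \tau\ge0).\]
Put $\zeta=\gamma^2(y-y_0)\tau/12$ and $w=\gamma/(2-2\zeta)$. Where $\zeta<1$,
\[w_{y\tau}=\frac{\gamma^3}{24}\,\frac{1+\zeta}{(1-\zeta)^3}\le\tfrac23w^3,\qquad\mbox{so}\qquad
w\le\frac\gamma2+\tfrac23\int_{y_0}^y\!\int_0^\tau w^3.\]
It follows that $v>w$ on any rectangle $[y_0,y_1]\times[0,\tau_1]$ on which $\zeta<1$. Indeed, at a point with $v\le w$ and $y+\tau$ least, the two inequalities would give $v-w\ge\gamma/2$. But $w(y_1,\tau)$ becomes infinite at a finite $\tau$, which contradicts the continuity of $v$. So $\ph$ is nondecreasing in $x$, and by symmetry in $t$.

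Thus $\beta(x)=\ph(x,-\iy)$ exists, and
\[\int_{x'}^x\!\int_{-\iy}^ts(\ph)=\ph(x,t)-\ph(x',t)-\beta(x)+\beta(x').\]
The integral being finite, $\beta$ is continuous and $s(\beta)=0$. So $\beta=0$, and by symmetry $\ph(-\iy,t)=0$. Letting $x'\to-\iy$ gives (\ref{int}). \hfill$\Box$

\st{Lemma 5.} If $h$ is finite, measurable and nonnegative in a lower set and $Gh=h$, then $h=h_\mu$ for some $\mu$.

\st{Proof.} For each $j$, $h=G^jh$ is the convolution of $h$ with
\[\frac{x_+^{jm-1}\,t_+^{j-1}}{(jm-1)!\,(j-1)!}.\]
The derivatives of this kernel of order at most $j-2$ are continuous and nonnegative. For any $\eta>0$ they are bounded by constant multiples of the kernel at $(x+\eta,t+\eta)$. So we may differentiate under the integral, and $h$ is smooth with nonnegative partial derivatives.

By Bernstein's theorem $h=\int e^{xp+tq}dN$ in each quadrant of the domain, and by uniqueness $N$ does not depend on the quadrant. Now $G$ multiplies $e^{xp+tq}$ by $p^{-m}q^{-1}$, which is infinite if $pq=0$. Hence $N$ is carried by $pq>0$, and $p^{-m}q^{-1}N=N$. So $N$ is carried by the curve $q=p^{-m}$. \hfill$\Box$
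\medskip

We turn to the nonlinear terms. Write $f(z)=z_m(1+\rho(z))$. The function $\rho$ is entire and even, and $\rho(0)=0$. So with $|z|=\max|z_i|$ there is an $A\ge1$ such that
\begin{equation}|\rho(z)-\rho(z')|\le A\max(|z|,|z'|)\,|z-z'|\qquad(|z|,|z'|\le1).\label{rho}\end{equation}
In particular $|\rho(z)|\le A|z|^2$. We set $\delta=1/(4\sqrt A)$.

Call a continuous function $\psi\ge0$ on a lower set a {\it gauge} if it is nondecreasing in each variable, tends to $0$ as either tends to $-\iy$, and for each $x$ is locally absolutely continuous in $t$ with $\psi_t\ge\frac12D^{-m}\psi$ almost everywhere. Nonnegative solutions are gauges by Lemma 4. Positive multiples of a gauge are gauges, and the sets $\{\psi<\epsilon\}$, $\epsilon>0$, are lower sets. For $l\ge1$ a gauge satisfies
\begin{equation}G(\psi^l)\le\int_{-\iy}^t\psi^{l-1}D^{-m}\psi\,d\tau\le\frac2l\,\psi^l.\label{key}\end{equation}
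The first inequality comes from monotonicity in $x$, the second from $D^{-m}\psi\le2\psi_t$. What matters is that the constant is less than $1$ when $l=3$.

\st{Lemma 6.} Let $\psi\le\delta$ be a gauge and $\ph$ a complex solution with $|\ph|\le\psi$.

(a) The limit $h=\lim_jG^j\ph$ exists, $Gh=h$, and $|\ph-h|\le2A\psi^3\le\psi/8$.

(b) If $h=h_\si$ and $h_{|\si|}\le B\psi$ with $B\ge1$, then $\ph=\ph_\si$ where $\psi<\delta/(2B)$.

\st{Proof.} (a) Since $|\ph|\le\psi$ and $G\psi\le2\psi$, equation (\ref{int}) holds with absolutely convergent integrals. So $\ph=G\ph+r$, where by (\ref{rho}) and (\ref{key})
\[|r|\le A\int_{-\iy}^t\psi^2D^{-m}\psi\,d\tau\le\tfrac23A\psi^3,\qquad|G^ir|\le(\tfrac23)^{i+1}A\psi^3.\]
Hence $G^j\ph=\ph-\sum_{i<j}G^ir$ converges, with the stated bound. Dominated convergence gives $Gh=h$.

(b) Put $\chi=2B\psi$ and work in the set $\chi<\delta$. There $h_{|\si|}\le\chi/2<1$, so this set lies in $\Om_\si$. By (\ref{cubic}) and Lemma 1, $\ph_\si$ is a solution with $|\ph_\si|\le\chi$, and so it too satisfies (\ref{int}). By (a) and (\ref{cubic}) there is a least finite $M$ such that $|\ph-\ph_\si|\le M\chi^3$.

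Let $z$ and $z'$ be the vectors of values of $\ph$ and $\ph_\si$ at $y_1,\dots,y_m<x$, at a common time. By (\ref{rho}),
\[|z_m\rho(z)-z'_m\rho(z')|\le|z_m-z'_m|\,|\rho(z)|+|z'_m|\,|\rho(z)-\rho(z')|
\le2AM\chi(x)^4\chi(y_m).\]
Subtract the two equations (\ref{int}) and apply (\ref{key}) to $\chi$ with $l=3$ and $l=5$. We obtain
\[|\ph-\ph_\si|\le\tfrac23M\chi^3+\tfrac45AM\chi^5\le(\tfrac23+\tfrac1{20})M\chi^3.\]
Hence $M=0$. \hfill$\Box$

\st{Proof of Theorem 2.} Each $\ph_\mu$ is a nonnegative solution by Lemma 1. Conversely, let $\ph\ge0$ be a solution in $\Om$. Apply Lemma 6(a) in $\{\ph<\delta\}$ with $\psi=\ph$. We get $\frac78\ph\le h\le\frac98\ph$, so $h=h_\mu$ by Lemma 5. By Lemma 6(b), $\ph=\ph_\mu$ in the lower set $V=\{\ph<\delta/4\}$. It remains to pass from $V$ to $\Om$.

Let $(x_0,t_0)\in\Om$. By Lemma 4 the points $(x_0,-L)$ and $(-L,t_0)$ are in $V$ for large $L$. Finiteness of $h_\mu$ at the first controls the part $\la\ge1$ of the integral $h_\mu(x_0,t_0)$, and finiteness at the second controls the part $\la\le1$. So $h_\mu<\iy$ throughout $\Om$.

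Suppose that $(x_0,t_0)$ is also in $\Om_\mu$. In the region $x\le x_0$, $t\le t_0$ the difference $w=\ph-\ph_\mu$ vanishes when $x\le-L$ or $t\le-L$. Let $W(t)=\max_{x\le x_0}|w(x,t)|$. On bounded sets
\[|f(z)-f(z')|\le C\,(|z_m-z'_m|+|z'_m|\,|z-z'|).\]
By (\ref{fin}) and monotonicity, $D^{-m}\ph_\mu$ is bounded in this region. Therefore
\[|F(\ph)-F(\ph_\mu)|\le C\,(D^{-m}|w|+W\,D^{-m}\ph_\mu)\le C'W.\]
Hence $W(t)\le C'\int_{-L}^tW$, and $W=0$ by Gronwall's inequality. Thus $\ph=\ph_\mu$ in $\Om\cap\Om_\mu$.

Finally, take a point of $\Om$ in the closure of $\Om\cap\Om_\mu$. By Fatou's lemma (\ref{ser}) converges at this point, so $\|K_\mu\|<1$ there. Since $K_\mu$ is continuous in $\Om$, the point belongs to $\Om_\mu$. As $\Om$ is connected, $\Om\subset\Om_\mu$. \hfill$\Box$

\st{Proof of the Corollary.} Write $\ph=\ph_\mu$. The functions $E$ and $E/\la$ are in $L^2(\mu)$, their squared norms being $\pl_xh_\mu$ and $\pl_th_\mu$. Put
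\[u_{i,j}=\big((I-K_\mu^2)^{-1}\la^iE,\ \la^jE\big),\qquad i,j\in\{0,-1\}.\]
For smooth weights it is shown in \cite[Sections II and IV]{TW} that
\[\ph_x=u_{0,0},\qquad\ph_t=u_{-1,-1},\qquad\sinh\ph=u_{-1,0}.\]
Both sides of each identity have convergent expansions like (\ref{ser}), with nonnegative continuous kernels. So the proof of Lemma 1 extends the identities to every $\mu$. Now (\ref{harn}) is the Cauchy--Schwarz inequality. Equality means that $E$ and $E/\la$ are linearly dependent, that is, $\mu=2c\,\delta_\alpha$.

For (\ref{bound}) we may suppose $\mu\ne0$, so that $\ph>0$. The function $w=\log\tanh(\ph/2)$ is negative, and $w_x,w_t>0$, $w_xw_t\ge1$. On the segment from $(x,t)$ to the origin, parametrized by $[0,1)$, its derivative is $|x|w_x+|t|w_t\ge2\sqrt{xt}$. So $w(x,t)\le-2\sqrt{xt}$, which is (\ref{bound}). The soliton with $c=1$ and $\alpha=\sqrt{t/x}$ gives equality at $(x,t)$.

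The half-plane $\alpha x+t/\alpha<0$ is invariant under translation by $\xi\,(1/\alpha,-\alpha)$, which multiplies $E(\la)^2$ by $e^{\xi(\la/\alpha-\alpha/\la)}$. Suppose $\mu$ charged a compact interval not containing $\alpha$. Testing $K_\mu$ on the indicator of this interval would give $\|K_\mu\|\to\iy$ as $\xi\to+\iy$ or as $\xi\to-\iy$. This contradicts Theorem 2. So $\mu=2c\,\delta_\alpha$, and $\|K_\mu\|<1$ in the half-plane exactly when $c\le1$. \hfill$\Box$

\sect{V. Complex weights and the sine-Gordon equation}

\st{Proof of Theorem 3.} The condition is necessary, since $|\ph_\si|\le\ph_{|\si|}$ by (\ref{ser}). Conversely, suppose $|\ph|\le\psi$, where $\psi$ is a nonnegative solution. Shrink the quadrant so that $\psi\le\delta$. By Lemma 6(a) the limits $h=\lim G^j\ph$ and $h_0=\lim G^j\psi$ are fixed by $G$, and $|h|\le h_0\le2\psi$. Lemma 5, applied to
\[h_0,\qquad h_0+\operatorname{Re}h,\qquad h_0+\operatorname{Im}h,\]
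gives measures $\mu_0,\mu_1,\mu_2$. For $\si=\mu_1+i\mu_2-(1+i)\mu_0$ we have $h=h_\si$ and $h_{|\si|}\le12\psi$. Now apply Lemma 6(b). \hfill$\Box$
\medskip

For the sine-Gordon equation, boundedness replaces the blow-up argument of Lemma 4.

\st{Lemma 7.} The conclusions of Lemma 4 hold for the function $\ph$ of Theorem 4, with $F(\ph)=D^{-1}(\frac12\sin2\ph)$.

\st{Proof.} We have (\ref{rect}) with $s(z)=\frac12\sin2z$, and $s(v)\ge0$. The left side is bounded, so $\int_0^y\int_0^\iy s(v)<\iy$ for every $y$. Hence, as $\tau\to\iy$, the difference $v(y,\tau)-v(0,\tau)$ increases to a continuous function $d(y)$ with $d(0)=0$.

Given $y_1>0$, choose $\tau_i\to\iy$ such that $\int_0^{y_1}s(v(y,\tau_i))\,dy\to0$ and $v(0,\tau_i)$ has a limit $v_0$. By bounded convergence $s(v_0+d(y))=0$ on $[0,y_1]$. The zeros of $s$ are isolated, so $d=0$ there. Thus $v(y,0)\le v(0,0)$. So $\ph$ is nondecreasing in $x$, and likewise in $t$.

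As in Lemma 4, $\beta(x)=\ph(x,-\iy)$ is continuous and $s(\beta)=0$. So $\beta\equiv0$ or $\beta\equiv\pi/2$. The second case would give $\ph\equiv\pi/2$. The rest of the proof is unchanged. \hfill$\Box$

\st{Proof of Theorem 4.} The function $i\ph$ solves (\ref{sg}). By Lemma 7, $\ph$ is a gauge on $\{\ph<\delta\}$, since $\frac12\sin2\ph\ge\ph/2$ there. Lemmas 6(a) and 5 give $\lim G^j(i\ph)=ih_\mu$ with $\frac78\ph\le h_\mu\le\frac98\ph$. By Lemma 6(b),
\[i\ph=\ph_{i\mu}=2i\tr\arctan K_\mu\qquad\mbox{in } V=\{\ph<\delta/4\}.\]
As in the proof of Theorem 2, $h_\mu<\iy$ in $\Om$. Therefore
\[\tilde\ph=2\tr\arctan K_\mu=2\int_0^1\tr\,K_\mu(I+\xi^2K_\mu^2)^{-1}\,d\xi\]
is real analytic in $\Om$. It solves the sine-Gordon equation in $V$, and so in all of $\Om$.

Let $(x_0,t_0)\in\Om$ and take $L$ as before. On $[-L,x_0]\times[-L,t_0]$ we have
\[|\ph-\tilde\ph|(x,t)\le\int_{-L}^x\!\int_{-L}^t|\ph-\tilde\ph|,\]
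and so $\ph=\tilde\ph$.

Finally, the equation $g''=\frac12\sin2g$ has nonconstant periodic solutions arbitrarily close to $\pi/2$. The solutions $\ph=g(x+t)$ do not tend to $0$ as $x\to-\iy$, whereas $0\le2\tr\arctan K_\mu\le h_\mu\to0$. So the bound $\pi/2$ cannot be increased. \hfill$\Box$

\end{document}
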